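\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[A greedy construction of common spectra]
{A greedy construction of common spectra with prescribed Beurling density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{q,D}$ be the self-similar measure of a Hadamard triple
$(q,D,L)$ on the line with $2\leq m:=\#D<q$, and let $\mathcal T$ be the
set of integers $t$ for which $(q,D,tL)$ is again a Hadamard triple.
Z.-Y. Lu proved that, given $0<s<\log m/\log q$ and $\zeta\in[0,+\infty]$,
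continuum many sets $\Lambda$ of Beurling dimension $s$ and upper
$s$-Beurling density $\zeta$ have the property that $t\Lambda$ is a
spectrum of $\mu_{q,D}$ for all $t\in\mathcal T$. We give a short,
self-contained proof. Frequencies are added one at a time under a single
constraint: no interval of radius $h$ may contain more than $\varphi(h)$
of them. For every function $\varphi\geq1$ that tends to infinity and is
$o(h^{\log m/\log q})$, this produces a common spectrum for which the
integer part of the bound is attained at arbitrarily large radii. The
dimension, the density and the number of spectra are then read off from
$\varphi$.
\end{abstract}
\maketitle

\section{Introduction}
The exponentials with integer frequencies form an orthonormal basis of
$L^2[0,1]$. Fuglede \cite{Fug74} conjectured that a set of finite positive
measure in $\mathbb R^d$ carries an orthogonal basis of exponentials
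exactly when it tiles by translations. Both directions fail in high
dimensions \cite{KM06,Tao04}, but the problem led to the study of such
bases for general measures. Write $e_\lambda(x)=e^{2\pi i\lambda x}$.
A countable set $\Lambda\subset\mathbb R$ is a \emph{spectrum} of a Borel
probability measure $\mu$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an
orthonormal basis of $L^2(\mu)$, and $\mu$ is \emph{spectral} if it has a
spectrum.

The first singular spectral measure without atoms, the quarter Cantor
measure, was found by Jorgensen and Pedersen \cite{JP98}. It belongs to the
following family. For an integer $q\geq2$ and a finite set
$D\subset\mathbb Z$, the \emph{self-similar measure} \cite{Hut81} with
these data is
\begin{equation}\label{eq:mu}
 \mu_{q,D}=\delta_{q^{-1}D}*\delta_{q^{-2}D}*\cdots,
\end{equation}
where $\delta_F$ is the uniform probability measure on a finite set $F$.

\begin{de}
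Suppose that $D,L\subset\mathbb Z$ both have $m$ elements. We call
$(q,D,L)$ a \emph{Hadamard triple} when
$m^{-1/2}(e^{2\pi id\ell/q})_{d\in D,\,\ell\in L}$ is a unitary matrix.
\end{de}

{\L}aba and Wang \cite{LW02} showed that $\mu_{q,D}$ is spectral for every
Hadamard triple, and Dutkay, Haussermann and Lai \cite{DHL19} extended this
to all dimensions. From now on $(q,D,L)$ is a Hadamard triple with
$2\leq m<q$, and
\begin{equation}\label{eq:T}
 r_0=\frac{\log m}{\log q},\qquad
 \mathcal T=\{t\in\mathbb Z:(q,D,tL)\text{ is a Hadamard triple}\}.
\end{equation}
A dilate of a spectrum of a singular measure can be a spectrum again; see
\cite{KLW25,LW02}. The \emph{spectral eigen-subspace} attached to
$\mathcal T$ is the family of common spectra
\[
 V(\mu_{q,D},\mathcal T)=\{\Lambda:\ t\Lambda\text{ is a spectrum of }
 \mu_{q,D}\text{ for all }t\in\mathcal T\}.
\]

The size of a spectrum is measured by counting its points in the intervals
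$B(x,h)=(x-h,x+h)$. The \emph{counting function}, the \emph{upper
$s$-Beurling density} and the \emph{Beurling dimension} of $\Lambda$ are
\begin{gather*}
 M_\Lambda(h)=\sup_{x\in\mathbb R}\#(\Lambda\cap B(x,h)),\qquad
 D_s^+(\Lambda)=\limsup_{h\to\infty}\frac{M_\Lambda(h)}{h^s},\\
 \dim_{\mathrm{Be}}\Lambda=\inf\{u>0:D_u^+(\Lambda)=0\}.
\end{gather*}
Dutkay, Han, Sun and Weber \cite{DHSW11} related this dimension to
exponential frames for fractal measures. Arbitrarily sparse spectra were
constructed by Dai, He and Lai \cite{DHL13} for consecutive digits and by
An and Lai \cite{AL23} for general Hadamard triples. Li and Wu \cite{LiWu}
obtained the intermediate dimensions for a class of Moran measures. For
common spectra the corresponding result is due to Lu; we quote it from
\cite{Lu26b}.

\begin{thmA}[\cite{Lu26a}]
For each $s\in[0,r_0]$, continuum many members of
$V(\mu_{q,D},\mathcal T)$ have Beurling dimension $s$.
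\end{thmA}

Chen, Wu and Zhang \cite{CWZ25} record a question of Dai, who asked whether
the density can be prescribed together with the dimension, and they answer
it for a planar self-affine measure. Liu and Yan \cite{LY26} answered it for
the measures \eqref{eq:mu}, without dilations. Lu then proved the following
theorem, whose proof is the subject of this paper.

\begin{thm}[{\cite[Theorem 1.1]{Lu26b}}]\label{thm:main}
Let $(q,D,L)$ be a Hadamard triple with $2\leq m<q$. If $0<s<r_0$ and
$\zeta\in[0,+\infty]$, then the family
\[
 V^{(s)}_\zeta(\mu_{q,D},\mathcal T)=\{\Lambda\in V(\mu_{q,D},\mathcal T):
 \dim_{\mathrm{Be}}\Lambda=s,\ D_s^+(\Lambda)=\zeta\}
\]
has cardinality $2^{\aleph_0}$. Moreover, $2^{\aleph_0}$ of its members are
subsets of $\mathbb Z_{\geq0}$ containing $0$.
\end{thm}

The proofs in \cite{Lu26b,LY26} build an explicit set of digit expansions,
with block lengths tuned to give the density $\zeta$. They complete this
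set to a spectrum by a lacunary set, using a selection lemma from
\cite{Lu26a}, and they obtain continuum many spectra by branching. The
argument becomes much shorter if one asks for more.

\begin{question}
Can the upper envelope of the counting function of a common spectrum be
prescribed?
\end{question}

It can, with an error smaller than one point.

\begin{thm}\label{thm:gauge}
Let $(q,D,L)$ be a Hadamard triple with $2\leq m<q$, and let
$\varphi:(0,\infty)\to[1,\infty)$ satisfy
\begin{equation}\label{eq:gauge}
 \varphi(h)\to\infty\quad\text{and}\quad\varphi(h)=o(h^{r_0})
 \qquad(h\to\infty).
\end{equation}
Then some $\Lambda\in V(\mu_{q,D},\mathcal T)$ with
$0\in\Lambda\subset\mathbb Z_{\geq0}$ has the following properties:
\begin{enumerate}[(i)]
\item $M_\Lambda(h)\leq\varphi(h)$ for all $h>0$;
\item $M_\Lambda(h)>\varphi(h)-1$ for an unbounded set of $h$.
\end{enumerate}
\end{thm}

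The new ingredient is a stopping rule. We add points of a dilate of the
standard digit set one by one, and stop just before (i) would fail. One
point changes a count by at most one, so this gives (ii) without any need
to compute a counting function. The frequencies required for completeness
are then placed so far away that (i) persists. Finally, lower-order changes
in $\varphi$ give different spectra with the same dimension and density, so
no branching is needed.

The Fourier-analytic framework is taken from earlier work. Modifying finite
spectra modulo $q^n$ to keep the tail of $\widehat\mu_{q,D}$ away from zero
is the method of \cite{AFL19,DHL19}. Making such modifications very large
to obtain sparseness comes from \cite{AL23,DHL13}. Returning to each
multiplier infinitely often follows \cite{Lu26b}, and a real parameter is
used to count spectra in \cite{CWZ25}. We prove all the lemmas we use.

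Section \ref{sec:pre} contains three lemmas on the Fourier transform.
Section \ref{sec:ext} presents the greedy construction and proves Theorem
\ref{thm:gauge}. Theorem \ref{thm:main} is deduced in Section
\ref{sec:den}.

\section{Preliminaries}\label{sec:pre}
Put $\mu=\mu_{q,D}$, $\mu_0=\delta_{\{0\}}$ and
$\mu_n=\delta_{q^{-1}D}*\cdots*\delta_{q^{-n}D}$. With
$\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)$ and
$m_D(\xi)=m^{-1}\sum_{d\in D}e^{-2\pi id\xi}$, we have
\begin{equation}\label{eq:factor}
 \widehat{\mu_n}(\xi)=\prod_{j=1}^n m_D(q^{-j}\xi),\qquad
 \widehat\mu(\xi)=\widehat{\mu_n}(\xi)\,\widehat\mu(q^{-n}\xi).
\end{equation}
The function $\widehat{\mu_n}$ has period $q^n$ and tends pointwise to
$\widehat\mu$. As $\mu$ has compact support, $\widehat\mu$ is real analytic
and uniformly continuous, and $\widehat\mu(0)=1$.

Orthogonality of the columns of the Hadamard matrix shows that
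$t\in\mathcal T$ if and only if
\begin{equation}\label{eq:had}
 m_D\bigl(t(\ell-\ell')/q\bigr)=0\quad
 \text{for all distinct }\ell,\ell'\in L.
\end{equation}
Thus the elements of $L$ are distinct modulo $q$, and neither translating
$L$ nor reducing it modulo $q$ changes $\mathcal T$. We may therefore assume
that $0\in L\subset\{0,\ldots,q-1\}$. Set
\[
 \Gamma_n=L+qL+\cdots+q^{n-1}L,\qquad\Gamma=\bigcup_{n\geq1}\Gamma_n.
\]
The sets $\Gamma_n$ increase, $\Gamma_n$ consists of $m^n$ integers in
$[0,q^n)$, and $q\Gamma\subset\Gamma$.

We begin with the finite spectra from which $\Lambda$ will be assembled.

\begin{de}
A set $A$ with $0\in A\subset\mathbb Z_{\geq0}$ has \emph{level $n$} if
$\#A=m^n$ and $\widehat{\mu_n}(t(a-a'))=0$ for all $t\in\mathcal T$ and all
distinct $a,a'\in A$.
\end{de}

The set $\{0\}$ has level $0$. Since $\dim L^2(\mu_n)\leq m^n$, if $A$ has
level $n$, then $tA$ is a spectrum of $\mu_n$ for each $t\in\mathcal T$.
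The next lemma is standard; compare \cite{DHL19,LW02}.

\begin{lem}\label{lem:level}
If $A$ has level $n$ and $p>n$, then $A+q^n\Gamma_{p-n}$ has level $p$.
It still has level $p$ after its nonzero elements are increased by
arbitrary multiples of $q^p$.
\end{lem}
\begin{proof}
Let $t\in\mathcal T$, let $(a,\ell)\neq(a',\ell')$ lie in $A\times L$, and
put $\xi=t(a-a')+tq^n(\ell-\ell')$. By periodicity,
\[
 \widehat{\mu_{n+1}}(\xi)=\widehat{\mu_n}(t(a-a'))\,m_D(q^{-n-1}\xi).
\]
The first factor vanishes if $a\neq a'$. If $a=a'$, the second vanishes by
\eqref{eq:had}. In particular $\xi\neq0$, so $A+q^nL$ has $m^{n+1}$ elements
and has level $n+1$. Iteration gives the first assertion. The second
follows because $\widehat{\mu_p}$ has period $q^p$ and equals $1$ at $0$.
\end{proof}

To pass to the limit we use the dominated convergence argument of
Strichartz \cite{Str00}, together with the Parseval test of \cite{JP98};
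see also \cite{AHH19,DHL19}.

\begin{lem}\label{lem:complete}
Let $n_1<n_2<\cdots$ and $\Sigma_1\subset\Sigma_2\subset\cdots$, where
$\Sigma_k$ is a spectrum of $\mu_{n_k}$. Suppose that, for some
$\epsilon>0$,
\[
 |\widehat\mu(q^{-n_k}\sigma)|>\epsilon\qquad(k\geq1,\ \sigma\in\Sigma_k).
\]
Then $\Sigma=\bigcup_k\Sigma_k$ is a spectrum of $\mu$.
\end{lem}
\begin{proof}
By \eqref{eq:factor}, the functions $e_\sigma$, $\sigma\in\Sigma$, are
orthonormal in $L^2(\mu)$. Fix $\xi\in\mathbb R$. Parseval's identity for
$e_{-\xi}$ in $L^2(\mu_{n_k})$ reads
\begin{equation}\label{eq:parseval}
 \sum_{\sigma\in\Sigma_k}|\widehat{\mu_{n_k}}(\xi+\sigma)|^2=1.
\end{equation}
For large $k$, uniform continuity gives
$|\widehat\mu(q^{-n_k}(\xi+\sigma))|\geq\epsilon/2$ for all
$\sigma\in\Sigma_k$. By \eqref{eq:factor}, the terms of \eqref{eq:parseval}
are then at most $4\epsilon^{-2}|\widehat\mu(\xi+\sigma)|^2$, and this bound
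is summable over $\Sigma$ by Bessel's inequality. Dominated convergence
yields $\sum_{\sigma\in\Sigma}|\widehat\mu(\xi+\sigma)|^2=1$. Hence
$e_{-\xi}$ lies in the closed span of $\{e_\sigma:\sigma\in\Sigma\}$. By the
Stone--Weierstrass theorem, the functions $e_{-\xi}$ span a dense subspace
of $L^2(\mu)$.
\end{proof}

The last lemma supplies the constant $\epsilon$, and it is the only place
where $m<q$ is used. It takes the place of the selection lemma of
\cite{Lu26a}. A one-digit form of the identity \eqref{eq:dft} below is
combined with analyticity for a similar purpose in \cite[Section 3]{YW26},
and the shift by $q^nb$ appears in \cite[Lemma 3.2]{Lu26b}.

\begin{lem}\label{lem:tail}
For each $t\in\mathcal T$ there is $\epsilon_t\in(0,1)$ such that, for
every $x\in\mathbb R$,
\[
 |\widehat\mu(t(x+k))|>\epsilon_t
 \quad\text{for infinitely many positive integers }k.
\]
\end{lem}
\begin{proof}
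Write $f(x)=\widehat\mu(tx)$ and $f_n(x)=\widehat{\mu_n}(tx)$, so that
$f(x)=f_n(x)f(q^{-n}x)$ and $f_n$ has period $q^n$. The function
\[
 g(x)=\limsup_{k\to+\infty,\ k\in\mathbb Z}|f(x+k)|
\]
has period $1$, and it is continuous because $f$ is uniformly continuous.
It suffices to show that $g(x)>0$ for each $x\in[0,1)$, since we can then
take $\epsilon_t=\frac12\min g$.

\smallskip\noindent\textbf{Step 1: $f(x+j)\neq0$ for some integer $j\geq1$.}
The rows of the Hadamard matrix of $(q,D,tL)$ are distinct, so the numbers
$td$, $d\in D$, are distinct modulo $q$. Hence the $m^n$ sums
$w=\sum_{i=0}^{n-1}td_iq^i$, $d_i\in D$, are distinct modulo $q^n$. Since
$f_n(y)=m^{-n}\sum_we^{-2\pi iwy/q^n}$, Parseval's identity on
$\mathbb Z/q^n\mathbb Z$ gives
\begin{equation}\label{eq:dft}
 \sum_{j=0}^{q^n-1}|f_n(x+j)|^2=(q/m)^n.
\end{equation}
As $|f_n|\leq1$, at least $(q/m)^n$ of these terms are nonzero. The points
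$q^{-n}(x+j)$ lie in $[0,1]$, where the analytic function $f$ has a finite
number $N$ of zeros. Therefore
\[
 f(x+j)=f_n(x+j)\,f\bigl(q^{-n}(x+j)\bigr)\neq0
\]
for at least $(q/m)^n-N$ integers $j\geq0$. This number tends to infinity
with $n$, which proves the claim.

\smallskip\noindent\textbf{Step 2: passing to large integers.}
Take $j$ from Step 1. Applied at the point $0$, Step 1 also gives an integer
$b\geq1$ with $f(b)\neq0$. As $n\to\infty$,
\[
 f(x+j+q^nb)=f_n(x+j)\,f\bigl(q^{-n}(x+j)+b\bigr)
 \longrightarrow f(x+j)f(b)\neq0.
\]
Thus $g(x)>0$.
\end{proof}

\section{Admissible sets and spectral extension}\label{sec:ext}
In this section $\varphi$ is a fixed function as in Theorem
\ref{thm:gauge}. We first give two ways of enlarging a finite set without
exceeding $\varphi$, and then combine them to pass from one level to a
higher one.

\begin{de}
A set $F\subset\mathbb Z_{\geq0}$ is \emph{admissible} if
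$M_F(h)\leq\varphi(h)$ for all $h>0$.
\end{de}

\begin{lem}\label{lem:greedy}
Let $A$ be a finite nonempty admissible set.
\begin{enumerate}[(i)]
\item $A\cup\{x\}$ is admissible for all sufficiently large integers $x$.
\item Given an integer $n\geq0$ and $R>0$, there is a finite admissible set
$F$ with $A\subset F\subset A\cup q^n\Gamma$ such that
$M_F(h)>\varphi(h)-1$ for some $h>R$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $H$ with $\varphi(h)\geq\#A+1$ for $h>H$, and let $x>\max A+2H$.
The required bound is trivial for $h>H$. An interval of radius $h\leq H$
either misses $x$ or contains no point of $A$. In both cases it contains at
most $\varphi(h)$ points of $A\cup\{x\}$.

(ii) Choose $N\geq n$ with $q^N>\max A+2R$. Let $x_1<x_2<\cdots$ be the
positive elements of $q^N\Gamma\subset q^n\Gamma$, and put
\[
 F_0=A,\qquad F_j=A\cup\{x_1,\ldots,x_j\}.
\]
An interval of radius at most $R$ that contains some $x_i$ contains no
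other point of $F_j$. So $M_{F_j}(h)\leq\varphi(h)$ for all $j$ and all
$h\leq R$.

The interval $B(0,q^{N+p})$ contains $m^p-1$ of the points $x_i$. On the
other hand, \eqref{eq:gauge} and $q^{r_0}=m$ give $\varphi(q^{N+p})=o(m^p)$
as $p\to\infty$. Hence there is a least $j\geq1$ for which $F_j$ is not
admissible. Then $M_{F_j}(h)>\varphi(h)$ for some $h$, and necessarily
$h>R$. The set $F=F_{j-1}$ is admissible, and
\[
 M_F(h)\geq M_{F_j}(h)-1>\varphi(h)-1.\qedhere
\]
\end{proof}

\begin{lem}[Spectral extension]\label{lem:ext}
Let $A$ be an admissible set of level $n$, let $t\in\mathcal T$, and let
$R>0$. Then $A$ is contained in an admissible set $A'$ of some level $p>n$
such that
\begin{enumerate}[(i)]
\item $M_{A'}(h)>\varphi(h)-1$ for some $h>R$;
\item $|\widehat\mu(tq^{-p}a)|>\epsilon_t$ for all $a\in A'$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Step 1: reach the bound.}
Take the finite set $F$ from Lemma \ref{lem:greedy}(ii). Every superset of
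$F$ satisfies (i). Since $0\in A$, $0\in L$ and
$\widehat\mu(0)=1>\epsilon_t$, we can choose $p>n$ so large that
\[
 F\subset C:=A+q^n\Gamma_{p-n}\quad\text{and}\quad
 |\widehat\mu(tq^{-p}a)|>\epsilon_t\quad(a\in F).
\]

\smallskip\noindent\textbf{Step 2: supply the missing residues.}
Starting from $F$, treat the finitely many points $c\in C\setminus F$ in
turn. Lemma \ref{lem:tail} with $x=q^{-p}c$ gives arbitrarily large integers
$k$ such that
\[
 |\widehat\mu(tq^{-p}(c+q^pk))|>\epsilon_t.
\]
By Lemma \ref{lem:greedy}(i), we can pick such a $k$ for which adjoining
$c+q^pk$ keeps the current set admissible, and we adjoin this point. The
final set $A'$ is admissible, contains $F$, and satisfies (ii). It has level
$p$ by Lemma \ref{lem:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
Let $(t_k)_{k\geq1}$ be a sequence in $\mathcal T$ that takes every value in
$\mathcal T$ infinitely often. The set $A_0=\{0\}$ is admissible of level
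$0$. For $k\geq1$, apply Lemma \ref{lem:ext} to $A_{k-1}$ with $t=t_k$ and
$R=k$. This gives admissible sets $A_0\subset A_1\subset\cdots$ of levels
$0<n_1<n_2<\cdots$. Put $\Lambda=\bigcup_kA_k$.

The finitely many points of $\Lambda$ in a bounded interval all lie in one
$A_k$, which proves (i). For each $k$ there is $h>k$ with
$M_\Lambda(h)\geq M_{A_k}(h)>\varphi(h)-1$, which proves (ii). Finally, fix
$t\in\mathcal T$. The sets $tA_k$ with $t_k=t$ are spectra of the measures
$\mu_{n_k}$. They increase to $t\Lambda$ and satisfy the hypothesis of Lemma
\ref{lem:complete} with $\epsilon=\epsilon_t$. So $t\Lambda$ is a spectrum
of $\mu$.
\end{proof}

\section{Prescribed dimension and density}\label{sec:den}
It remains to choose $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $0<c<1$ put
\[
 \varphi_c(h)=1+\psi(h)+ch^{s/2},\qquad
 \psi(h)=\begin{cases}
 h^s/\log(2+h),&\zeta=0,\\
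 \zeta h^s,&0<\zeta<\infty,\\
 h^s\log(2+h),&\zeta=\infty.
 \end{cases}
\]
Since $0<s<r_0$, each $\varphi_c$ satisfies \eqref{eq:gauge}. Let
$\Lambda_c\in V(\mu,\mathcal T)$, with
$0\in\Lambda_c\subset\mathbb Z_{\geq0}$, be given by Theorem
\ref{thm:gauge}.

\smallskip\noindent\textbf{Step 1: dimension and density.}
For $u>0$, properties (i) and (ii) of that theorem give
\[
 D_u^+(\Lambda_c)=\lim_{h\to\infty}\frac{\varphi_c(h)}{h^u}
 =\begin{cases}\infty,&u<s,\\ \zeta,&u=s,\\ 0,&u>s.\end{cases}
\]
Hence $\Lambda_c\in V^{(s)}_\zeta(\mu,\mathcal T)$.

\smallskip\noindent\textbf{Step 2: cardinality.}
The same two properties give
\[
 \limsup_{h\to\infty}\frac{M_{\Lambda_c}(h)-\psi(h)}{h^{s/2}}=c.
\]
So the sets $\Lambda_c$, $0<c<1$, are pairwise distinct, and
$\#V^{(s)}_\zeta(\mu,\mathcal T)\geq2^{\aleph_0}$. Equality holds because
$\mathbb R$ has only $2^{\aleph_0}$ countable subsets.
\end{proof}

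\begin{re}
The endpoint cases of Theorem A also follow. For $s=r_0$, the proof above
applies unchanged with $\zeta=0$. For $s=0$, take
$\varphi_c(h)=1+c\log(1+h)$. Then $\dim_{\mathrm{Be}}\Lambda_c=0$ and
$c=\limsup_{h\to\infty}M_{\Lambda_c}(h)/\log h$.
\end{re}

\begin{thebibliography}{99}

\bibitem{AFL19} L.-X. An, X.-Y. Fu and C.-K. Lai,
\emph{On spectral Cantor--Moran measures and a variant of Bourgain's sum of
sine problem}, Adv. Math. \textbf{349} (2019), 84--124.

\bibitem{AHH19} L.-X. An, L. He and X.-G. He,
\emph{Spectrality and non-spectrality of the Riesz product measures with
three elements in digit sets}, J. Funct. Anal. \textbf{277} (2019),
255--278.

\bibitem{AL23} L.-X. An and C.-K. Lai,
\emph{Arbitrarily sparse spectra for self-affine spectral measures},
Anal. Math. \textbf{49} (2023), 19--42.

\bibitem{CWZ25} Z.-Y. Chen, Z.-Y. Wu and M.-M. Zhang,
\emph{The continuity of Beurling density and Beurling dimension of spectra
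of a class of self-affine spectral measures}, arXiv:2510.19187.

\bibitem{DHL13} X.-R. Dai, X.-G. He and C.-K. Lai,
\emph{Spectral property of Cantor measures with consecutive digits},
Adv. Math. \textbf{242} (2013), 187--208.

\bibitem{DHSW11} D. E. Dutkay, D. Han, Q. Sun and E. Weber,
\emph{On the Beurling dimension of exponential frames},
Adv. Math. \textbf{226} (2011), 285--297.

\bibitem{DHL19} D. E. Dutkay, J. Haussermann and C.-K. Lai,
\emph{Hadamard triples generate self-affine spectral measures},
Trans. Amer. Math. Soc. \textbf{371} (2019), 1439--1481.

\bibitem{Fug74} B. Fuglede,
\emph{Commuting self-adjoint partial differential operators and a group
theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.

\bibitem{Hut81} J. E. Hutchinson,
\emph{Fractals and self-similarity},
Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{JP98} P. E. T. Jorgensen and S. Pedersen,
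\emph{Dense analytic subspaces in fractal $L^2$-spaces},
J. Anal. Math. \textbf{75} (1998), 185--228.

\bibitem{KM06} M. N. Kolountzakis and M. Matolcsi,
\emph{Tiles with no spectra}, Forum Math. \textbf{18} (2006), 519--528.

\bibitem{KLW25} D. Kong, K. Li and Z. Wang,
\emph{Rational points in Cantor sets and spectral eigenvalue problem for
self-similar spectral measures}, arXiv:2503.22960.

\bibitem{LW02} I. {\L}aba and Y. Wang,
\emph{On spectral Cantor measures},
J. Funct. Anal. \textbf{193} (2002), 409--420.

\bibitem{LiWu} J. Li and Z. Wu,
\emph{On the intermediate value property of spectra for a class of Moran
spectral measures}, arXiv:2302.05868.

\bibitem{LY26} Z.-S. Liu and X.-Y. Yan,
\emph{The Beurling density of the spectrum of self-similar measure generated
by Hadamard triple}, arXiv:2608.29660.

\bibitem{Lu26a} Z.-Y. Lu,
\emph{The spectral eigenvalue set and Beurling dimension on self-similar
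measures}, as quoted in \cite{Lu26b}.

\bibitem{Lu26b} Z.-Y. Lu,
\emph{Prescribed Beurling densities in spectral eigen-subspaces},
arXiv:2610.26146.

\bibitem{Str00} R. S. Strichartz,
\emph{Mock Fourier series and transforms associated with certain Cantor
measures}, J. Anal. Math. \textbf{81} (2000), 209--238.

\bibitem{Tao04} T. Tao,
\emph{Fuglede's conjecture is false in 5 and higher dimensions},
Math. Res. Lett. \textbf{11} (2004), 251--258.

\bibitem{YW26} X. Yang and W.-J. Wang,
\emph{Spectral eigenvalue set of self-similar measures associated with
product-form Hadamard triples}, arXiv:2607.15743.

\end{thebibliography}

\end{document}
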